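\documentclass[11pt,fleqn,a4paper]{article}
\usepackage[margin=24mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb R}
\newcommand{\s}{\mathfrak s}
\newcommand{\gess}{\mathfrak g^{\rm ess}}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\se}{\mathsf e}
\newcommand{\sh}{\mathsf h}
\newcommand{\sff}{\mathsf f}
\newcommand{\sv}{\mathsf v}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
{\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\par\noindent{\LARGE\bf Group classification of linear ultraparabolic\\ Kolmogorov equations\par}

\vspace{8mm}\par\noindent\hspace*{10mm}\parbox{140mm}{\small
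We solve the group classification problem for the entire class of (1+2)-dimensional
linear ultraparabolic equations and treat its counterparts in all higher dimensions,
the Kolmogorov equations of scalar stochastic differential equations of order~$n$.
Coefficients are analytic, and the classification is local near generic points.
It rests on an exact correspondence between these equations and $n$th-order Lagrangians
that are quadratic in the highest derivative.
An equation whose symmetries do not act freely on the independent variables
is equivalent to an equation with a quadratic potential,
to a member of an explicit series that begins with the fine Kolmogorov backward equation,
or to a member of one of six exceptional families.
These families exist only for $n=4,6,8$, and their symmetry algebras include
${\rm sl}(3,\R)$, ${\rm su}(2,1)$ and ${\rm sp}(4,\R)$.
In dimension 1+2 we obtain a list of fifteen cases and find all equivalences
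between equations whose essential Lie invariance algebras are at least four-dimensional.
}\par\vspace{4mm}

\section{Introduction}

When noise acts on the velocity of a particle but not on its position,
the transition probabilities satisfy an ultraparabolic equation~\cite{kolm}.
Equations of this kind also govern the prices of Asian options~\cite{baru}
and the random contours used in computer vision~\cite{mumf}.
With three independent variables, they constitute the class~$\bar{\mathcal F}$,
\begin{gather*}
u_t+Bu_y=A^2u_{xx}+A^1u_x+A^0u+C,\quad A^2B_x\ne0,
\end{gather*}
whose five arbitrary elements are functions of $(t,x,y)$.

Lie~\cite{lie} classified the symmetries of linear second-order equations in two independent variables in 1881.
To the best of our knowledge, no such classification has been obtained for~$\bar{\mathcal F}$.
Davydovych~\cite{davy} gave a partial preliminary one,
and complete results are known for subclasses such as the Kramers equations~\cite{spic}
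and the equations with power diffusivity~\cite{kova3}.
The equivalence pseudogroup of~$\bar{\mathcal F}$ was presented in~\cite{kova1}.
Two equations have been studied in depth, the remarkable Fokker--Planck equation by Koval, Bihlo and Popovych~\cite{kova1}
and the fine Kolmogorov backward equation by Koval and Popovych~\cite{kova2},
\[
u_t+xu_y=u_{xx}\quad\text{and}\quad u_t+xu_y=x^2u_{xx}.
\]
These papers state without proof that each of the two equations is characterized within~$\bar{\mathcal F}$
by its essential Lie invariance algebra.
It is also observed in~\cite{kova2} that the second equation can be written in terms of a Casimir operator of ${\rm sl}(2,\R)$.

In the present paper we classify the whole of~$\bar{\mathcal F}$ and extend the analysis to any number of variables.
For $n\geqslant2$, let $\mathcal U_n$ be the class of equations
\begin{gather}\label{eq:Un}
u_t+y_1u_{y_0}+\dots+y_{n-1}u_{y_{n-2}}=Au_{xx}+A^1u_x+A^0u,\quad x:=y_{n-1},\quad A\ne0,
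\end{gather}
where the coefficients are arbitrary functions of $(t,y_0,\dots,y_{n-1})$.
Up to time reversal, these are the Kolmogorov backward equations, with potentials,
of scalar stochastic differential equations of order~$n$.
Taking $B$ as the new~$x$ and subtracting a particular solution maps $\bar{\mathcal F}$ onto~$\mathcal U_2$.

The main results are Theorems~\ref{thm:Main} and~\ref{thm:12}.
The first divides~$\mathcal U_n$ into four types and gives a normal form for each.
It shows that the Casimir structure found in~\cite{kova2} is a general phenomenon:
apart from equations with quadratic potentials,
every equation whose symmetries have nontrivial isotropy at generic points is built from a Casimir operator.
The second theorem gives the explicit classification list for~$\bar{\mathcal F}$,
and the two characterizations above follow from it.

We replace~\eqref{eq:Un} by a one-dimensional variational problem.
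The idea of attaching a Lagrangian to a diffusion goes back to Onsager and Machlup~\cite{mach},
and Mumford~\cite{mumf} related a particular ultraparabolic equation to Euler's elastica.
We prove that, with a suitable zero-order correction, this assignment preserves the point equivalence exactly.
Symmetries and equivalence of higher-order Lagrangians were studied in~\cite{doub2,fels,gonz,olve}.
In particular, Gonz\'alez-L\'opez~\cite{gonz} found the bound $2n+3$ for the dimension of their divergence symmetry algebras.
Our main external tool is Lie's classification of algebras of point and contact vector fields on the plane,
in its real form due to Gonz\'alez-L\'opez, Kamran and Olver~\cite{gko} and Doubrov and Komrakov~\cite{doub1}.

The correspondence with Lagrangians is established in Section~\ref{sec:Groupoid}.
Sections~\ref{sec:Regular} and~\ref{sec:Gauss} deal with free actions and with quadratic potentials.
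In Section~\ref{sec:Algebras} we describe the required orbits of contact algebras,
and in Section~\ref{sec:Fine} we construct the fine and the exceptional equations.
The classification theorems are proved in Sections~\ref{sec:Main} and~\ref{sec:12}.
Section~\ref{sec:Conclusion} discusses the results and the remaining problems.

\section{Equivalence groupoid}\label{sec:Groupoid}

All functions are real analytic, all considerations are local,
and a \emph{generic} point is a point of a suitable open dense set.
An algebra of vector fields acts \emph{freely} if its basis elements are linearly independent at generic points.

We regard $z=(t,y_0,\dots,y_{n-1})=(z',x)$ as coordinates on the space~$J^{n-1}$ of jets of functions $y(t)$,
and we write $y:=y_0$ and $q:=y_n$.
Let $D$ be the total derivative, and let $\hat D$ be the vector field on the left-hand side of~\eqref{eq:Un}.
Thus, $D=\hat D+q\p_x$ on functions of~$z$.

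A transformation $\tilde z=Z(z)$ is called \emph{basic} if it preserves
the Cartan distribution $\langle\hat D,\p_x\rangle$ and the line field~$\langle\p_x\rangle$.
Basic vector fields are defined analogously.
By B\"acklund's theorem \cite[Chapter~4]{olve}, the basic transformations are
the prolonged point transformations of the $(t,y)$-plane if $n=2$
and the prolonged contact transformations if $n\geqslant3$.
Let $T$ and~$X$ be the $t$- and $x$-components of~$Z$, let $J$ be its Jacobian, and define $\rho$ and~$\lambda$ by
\[
\rho:=DT,\quad {\rm d}\tilde y-\tilde y_1\,{\rm d}\tilde t=\lambda({\rm d}y-y_1\,{\rm d}t).
\]
The prolongation formulas $\tilde y_{j+1}=\rho^{-1}D\tilde y_j$ show that
$\tilde z'$ depends only on~$z'$, that $X$ is linear fractional in~$x$, and that $X_x=\lambda\rho^{1-n}$.
If $Z$ comes from a transformation of the plane with Jacobian~$\delta$, then $\lambda=\delta/\rho$.

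By a \emph{Lagrangian} we mean a function $\Lambda=a(z)q^2+b(z)q+c(z)$.
We write $\Lambda\simeq\Lambda'$ if $\Lambda'-\Lambda=D\phi$ for some $\phi(z)$.
Basic transformations and basic vector fields $\bv=\tau\p_t+\dots+\xi\p_x$, prolonged to~$J^n$, act on Lagrangians by
\[
Z^*\tilde\Lambda:=\rho\,(\tilde\Lambda\circ Z),\quad \bv\cdot\Lambda:=\bv(\Lambda)+\Lambda D\tau.
\]
With a Lagrangian for which $a\ne0$ we associate the equation
\begin{gather}\label{eq:L}
\mathcal E_\Lambda\colon\quad L_\Lambda u=0,\quad
L_\Lambda:=(\p_x+b)^2-4a(\hat D+c)-2(\hat Da).
\end{gather}
Each equation~\eqref{eq:Un} is obtained from exactly one Lagrangian, and $A=1/(4a)$.
If $\Lambda\simeq Z^*\tilde\Lambda$, then $a=\tilde aX_x^2/\rho$, that is,
\begin{gather}\label{eq:A}
A=\lambda^{-2}\rho^{2n-1}\tilde A,\quad\text{and}\quad
A=\delta^{-2}\rho^{2n+1}\tilde A\ \ \text{for transformations of the plane}.
\end{gather}

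\begin{theorem}\label{thm:Groupoid}
A point transformation maps $\mathcal E_\Lambda$ to $\mathcal E_{\tilde\Lambda}$ if and only if it has the form
\[
\tilde z=Z(z),\quad \tilde u=\pm|X_x|\,|J|^{-1/2}{\rm e}^{-\phi}(u+\psi),
\]
where $Z$ is basic, $Z^*\tilde\Lambda=\Lambda+D\phi$, and $\psi$ is a solution of~$\mathcal E_\Lambda$.
\end{theorem}

\begin{proof}
Let a point transformation with $x$- and $u$-components $X(z,u)$ and $U(z,u)$ relate two equations from~$\mathcal U_n$.
It preserves the symbol up to a factor and hence the direction $\p_x+u_x\p_u$ at each 1-jet.
Varying~$u_x$, we see that it preserves $\langle\p_x,\p_u\rangle$, so $\tilde z'$ depends only on~$z'$.
Put $\Delta:=X_xU_u-X_uU_x\ne0$ and $\varrho:=X_x+X_uu_x$.
Up to summands depending only on $(z,u,u_x)$, we have
\[
\tilde u_{\tilde x\tilde x}=\Delta\varrho^{-3}u_{xx},\quad
\tilde u_{\tilde z'}=\Delta\varrho^{-1}u_{z'}\,\p z'/\p\tilde z'.
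\]
Substitute this into the target equation and eliminate~$u_{xx}$.
The coefficient of~$u_t$ shows that $\varrho^2$ does not depend on~$u_x$, so $X_u=0$.
The coefficient of~$u_x^2$ then gives $U_{uu}=0$.
Thus, $\tilde z=Z(z)$ and $\tilde u=U^1(z)(u+\psi(z))$.
Such a transformation relates the equations if and only if $L_\Lambda\psi=0$ and
$L_{\tilde\Lambda}\circ U^1$ is proportional to~$L_\Lambda$.
The second- and first-order parts of these operators show that $Z$ is then basic.

Now let $Z$ be any basic transformation, $\Lambda':=Z^*\tilde\Lambda$ and $g:=|X_x|\,|J|^{-1/2}$.
We claim that
\begin{gather}\label{eq:Cov}
|J|\,g\,L_{\tilde\Lambda}\circ g=L_{\Lambda'}.
\end{gather}
Split the operator~\eqref{eq:L} into its formally symmetric and skew-symmetric parts,
\[
L_\Lambda=(\p_x^2+b^2-4ac)-(\mathbf n+\tfrac12\mathop{\rm div}\mathbf n),\quad
\mathbf n:=4a(\hat D+q_0\p_x),
\]
where $q_0=-b/(2a)$ is the critical point of~$\Lambda$ as a function of~$q$.
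The operation on the left-hand side of~\eqref{eq:Cov} commutes with formal conjugation,
so the two parts can be treated separately.
Note that $|J|g^2=X_x^2$ and $\tilde q=(X_xq+\hat DX)/\rho$.

Since $X$ is linear fractional in~$x$, we have $\p_{\tilde x}^2\circ|X_x|^{1/2}=|X_x|^{-3/2}\p_x^2$.
Since $J/X_x$ does not depend on~$x$, this gives $|J|g\,\p_{\tilde x}^2\circ g=\p_x^2$.
The discriminant of~$\Lambda'$ equals $X_x^2(\tilde b^2-4\tilde a\tilde c)$.
Hence the symmetric parts in~\eqref{eq:Cov} agree.
Further, $\hat D+q\p_x=\rho(\hat{\tilde D}+\tilde q\p_{\tilde x})$,
the critical points of~$\Lambda'$ and~$\tilde\Lambda$ correspond to each other, and $a'=\tilde aX_x^2/\rho$.
Therefore, $\mathbf n'=X_x^2\tilde{\mathbf n}$.
A skew-symmetric first-order operator is determined by its vector field, which proves~\eqref{eq:Cov}.

Write $U^1=\pm g{\rm e}^{-\phi}$.
By~\eqref{eq:Cov}, the proportionality condition means that $L_{\Lambda'}={\rm e}^{-\phi}L_\Lambda\circ{\rm e}^\phi$.
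By~\eqref{eq:L}, the last operator is $L_{\Lambda+D\phi}$.
\end{proof}

We call $\Lambda$ \emph{invariant} under a basic vector field~$\bv$ if $\bv\cdot\Lambda\simeq0$.
Let $\s_\Lambda$ be the algebra of all such fields.
As usual, the essential Lie invariance algebra~$\gess$ of~$\mathcal E_\Lambda$
consists of its Lie symmetries that are linear and homogeneous in~$u$.
It is complementary to the ideal $\{\psi\p_u\}$ of linear superposition.

\begin{corollary}\label{cor:Gess}
The algebra $\gess$ consists of the vector fields
\begin{gather}\label{eq:Lift}
\bv+\big(\xi_x-\tfrac12\mathop{\rm div}\bv-\phi\big)u\p_u\quad\text{with}\quad \bv\in\s_\Lambda,\quad \bv\cdot\Lambda=D\phi.
\end{gather}
It is a central extension of~$\s_\Lambda$ by~$\langle u\p_u\rangle$.
\end{corollary}

Elements of~$\s_\Lambda$ preserve the Euler--Lagrange equation of~$\Lambda$, which is of order $2n\geqslant4$.
By Lie's bound for contact symmetries of ordinary differential equations \cite[Chapter~6]{olve}, $\dim\s_\Lambda\leqslant2n+4$.
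The dimension of the algebra of germs of symmetries is thus bounded and lower semicontinuous,
so it is constant near generic points.

We will use the notation
\begin{gather*}
\mathcal S_\alpha=t\p_t+\alpha y\p_y,\quad
\mathcal K_\alpha=t^2\p_t+2\alpha ty\p_y,\quad
\mathfrak f_\alpha=\langle\p_t,\mathcal S_\alpha,\mathcal K_\alpha\rangle\cong{\rm sl}(2,\R),\\
\mathfrak v_k=\langle\eta^1(t)\p_y,\dots,\eta^k(t)\p_y\rangle,\quad
\mathfrak t_k=\langle\p_y,t\p_y,\dots,t^{k-1}\p_y\rangle,\quad
\mathfrak p_k=\mathfrak f_{(k-1)/2}+\mathfrak t_k,
\end{gather*}
where $\eta^1,\dots,\eta^k$ are any linearly independent functions.
The ideal $\mathfrak t_k$ of~$\mathfrak p_k$ is an irreducible ${\rm sl}(2,\R)$-module.
The $y_j$-components of the prolongations of~$\mathcal S_\alpha$ and~$\mathcal K_\alpha$ are
\begin{gather}\label{eq:Prol}
(\alpha-j)y_j\quad\text{and}\quad 2(\alpha-j)ty_j+j(2\alpha-j+1)y_{j-1}.
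\end{gather}
In particular, $\mathcal K_{l-1/2}\cdot y_l^2=l^2D(y_{l-1}^2)$, and $y_l^2$ is $\mathfrak p_{2l}$-invariant.

\begin{lemma}\label{lem:Weight}
If $\mathcal S_\alpha\in\s_\Lambda$ vanishes at a point of~$J^{n-1}$ where $a\ne0$, then $\alpha=n-\frac12$.
\end{lemma}

\begin{proof}
The coefficient of~$q^2$ in $\mathcal S_\alpha\cdot\Lambda$ is $\mathcal S_\alpha(a)+(2\alpha-2n+1)a$, and it must vanish.
\end{proof}

\section{Regular equations}\label{sec:Regular}

We call $\mathcal E_\Lambda$ \emph{regular} if $\s_\Lambda$ acts freely on~$J^{n-1}$.
To describe such equations we use the well-known relation between divergence symmetries and central extensions, cf.~\cite{levy}.
Let $\Lambda$ be invariant under an algebra~$\s$, so that $\bv\cdot\Lambda=D\phi_{\bv}$ with $\phi_{\bv}$ linear in $\bv\in\s$.
The function $\bv\phi_{\bw}-\bw\phi_{\bv}-\phi_{[\bv,\bw]}$ is annihilated by~$D$ and is therefore constant.
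It defines a class $[\Lambda]\in H^2(\s,\R)$, which depends linearly on~$\Lambda$.

Suppose that $\s$ acts freely.
Near a generic point, $J^{n-1}$ is the product of a local Lie group, acting by left translations, and a transversal.
Hence there are invariant 1-forms $\varpi^1$ and~$\varpi^2$ that are independent on the Cartan distribution, with $\varpi^1(\p_x)=0$.
Put
\[
\sigma:=\varpi^1(D),\quad \varkappa:=\varpi^2(D)/\sigma.
\]
Then $\bv\cdot\sigma=0$ and $\bv(\varkappa)=0$ for all $\bv\in\s$, and $\varkappa$ is of degree one in~$q$.
A 2-cocycle~$\omega$ of~$\s$ defines a closed left-invariant 2-form on the group.
We denote a primitive of this form by~$\vartheta_\omega$.

\begin{lemma}\label{lem:Free}
If $\s$ acts freely, then, up to total derivatives, the $\s$-invariant Lagrangians are
\begin{gather}\label{eq:Free}
\Lambda=(I_2\varkappa^2+I_1\varkappa+I_0)\sigma+\vartheta_\omega(D),
\end{gather}
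where $I_0$, $I_1$ and~$I_2$ are arbitrary invariants of~$\s$ on~$J^{n-1}$,
and $\omega$ runs through representatives of $H^2(\s,\R)$.
One can take $\vartheta_\omega=0$ if $[\Lambda]=0$.
\end{lemma}

\begin{proof}
Let ${\rm d}H_{\bv}=\omega(\bv,\cdot)$, with $H_{\bv}=0$ at the base point.
By Cartan's formula, $\vartheta_\omega(D)$ is invariant with $\phi_{\bv}=\vartheta_\omega(\bv)+H_{\bv}$.
Its cocycle is $-\omega(\bv,\bw)-H_{[\bv,\bw]}$, which equals~$-\omega$ at the base point.
Thus, the Lagrangians~\eqref{eq:Free} are invariant and realize all classes, and it remains to consider the case $[\Lambda]=0$.

After adding constants to the functions~$\phi_{\bv}$, we then have $\bv\phi_{\bw}-\bw\phi_{\bv}=\phi_{[\bv,\bw]}$.
By the Frobenius theorem, there is a function~$\phi$ with $\bv\phi=\phi_{\bv}$ for all~$\bv$.
The function $(\Lambda-D\phi)/\sigma$ is annihilated by~$\s$ and is at most quadratic in~$\varkappa$,
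so its coefficients are invariants.
\end{proof}

For example, let $n=2$ and $\s=\langle\p_y,y\p_y\rangle$.
Then $H^2(\s,\R)=0$, $\sigma=1$, $\varkappa=q/x$, and the invariants are the functions of~$t$.
A change of~$t$ gives $I_2=\frac14$, and integration by parts leads to
\begin{gather}\label{eq:Log}
\Lambda\simeq\frac{q^2}{4x^2}-W(t)\ln|x|.
\end{gather}

\section{Gaussian equations}\label{sec:Gauss}

We call an equation \emph{Gaussian} if it is equivalent to one of the form
\begin{gather}\label{eq:Gauss}
\hat Du=u_{xx}+\sum_{j=0}^{n-1}W_j(t)y_j^2u,\quad\text{for which}\quad
\Lambda=\frac{q^2}4-\sum_{j=0}^{n-1}W_j(t)y_j^2.
\end{gather}

\begin{proposition}\label{pro:Gauss}
If $\s_\Lambda$ contains an algebra~$\mathfrak v_n$, then $\mathcal E_\Lambda$ is Gaussian near generic points.
Near such points, a Gaussian equation is equivalent to an equation~\eqref{eq:Gauss} of one of three kinds:
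\begin{itemize}\itemsep=0ex
\item[(i)] all $W_j$ vanish, and $\s_\Lambda=\mathfrak p_{2n}$;
\item[(ii)] all $W_j$ are constant, and $\s_\Lambda=\mathfrak v_{2n}+\langle\p_t\rangle$;
\item[(iii)] $\s_\Lambda=\mathfrak v_{2n}$.
\end{itemize}
Here $\mathfrak v_{2n}$ is formed from the solutions~$\eta$ of the linear Euler--Lagrange equation of~$\Lambda$.
\end{proposition}

\begin{proof}
Where the Wronskian of $\eta^1,\dots,\eta^n$ does not vanish,
define coordinates $c_1,\dots,c_n$ by $y_j=\sum_ic_i\,{\rm d}^j\eta^i/{\rm d}t^j$, $j<n$.
Then $\mathfrak v_n=\langle\p_{c_1},\dots,\p_{c_n}\rangle$, and its invariants are the functions of~$t$.
In Lemma~\ref{lem:Free} we can take $\varpi^1={\rm d}t$, $\varpi^2={\rm d}c_i$ for some~$i$, and $\vartheta_\omega$ with coefficients linear in~$c$.
Hence $\Lambda$ can be assumed to be a polynomial of degree two in $y_0,\dots,y_n$.
Integration by parts, a shift of~$y$ by an extremal, a $t$-dependent scaling of~$y$ and, if necessary, the reflection of~$t$
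reduce it to the form~\eqref{eq:Gauss}.

Consider a basic transformation between equations with $A=\tilde A=1$.
By~\eqref{eq:A}, $\rho^{2n-1}=\lambda^2$ does not depend on~$y_2$.
Thus, $T_{y_1}=0$, and the transformation comes from the plane.
Now $\rho^{2n+1}=\delta^2$ gives $T_y=0$ and
\begin{gather}\label{eq:LinTrans}
\tilde t=T(t),\quad \tilde y=\pm T_t^{\,n-1/2}(y+\eta(t)),\quad T_t>0.
\end{gather}
If both equations are of the form~\eqref{eq:Gauss}, then $\eta$ solves the Euler--Lagrange equation.
The shifts by such solutions are symmetries, so it remains to consider $\eta=0$.

These are the transformations of the Laguerre--Forsyth theory \cite[Chapter~II]{wilc}.
Under them, $W_{n-1}-T_t^2\,\tilde W_{n-1}(T)$ is a fixed nonzero multiple of the Schwarzian derivative of~$T$.
We can therefore set $W_{n-1}=0$, after which $\s_\Lambda\subseteq\mathfrak f_{n-1/2}+\mathfrak v_{2n}$.
Recall that $q^2$ is $\mathfrak p_{2n}$-invariant. This gives~(i) if all $W_j$ vanish.
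Otherwise, let $W_j$ be the nonzero coefficient with the largest index.
The $t$-component of a symmetry from~$\mathfrak f_{n-1/2}$ satisfies
\begin{gather}\label{eq:Tau}
\tau W_j'+2(n-j)\tau'W_j=0.
\end{gather}
Hence there is at most one such symmetry up to a factor.
If it exists, a transformation~\eqref{eq:LinTrans} maps it to~$\pm\p_t$, which gives~(ii).
\end{proof}

\section{Algebras of contact vector fields}\label{sec:Algebras}

A contact vector field is determined by its characteristic $Q(t,y,p)$, where $p:=y_1$.
Its $t$-component is $\tau=-Q_p$, and the field $\tau\p_t+\eta\p_y$ on the plane has $Q=\eta-\tau p$.
Consider the algebras of Table~\ref{tab:Alg} and the following ones, where $k\geqslant1$:
\begin{itemize}\itemsep=0ex
\item[(A1)] $\mathfrak v_k$, $\mathfrak v_k+\langle y\p_y\rangle$ and, if $[\p_t,\mathfrak v_k]\subseteq\mathfrak v_k$, their extensions by~$\p_t$;
\item[(A2)] $\mathfrak t_k+\langle\p_t,\mathcal S_\alpha\rangle$ and $\mathfrak t_k+\langle\p_t,\mathcal S_k+t^k\p_y\rangle$;
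\item[(A3)] $\langle\p_y,y\p_y,y^2\p_y\rangle$;
\item[(A4)] $\langle\p_t,\p_y,t\p_y-y\p_t-\beta\mathcal S_1\rangle$ with $\beta\geqslant0$, the algebra $\mathfrak f_{3/2}$,
and the Killing algebras of the Riemannian and Lorentzian metrics of nonzero constant curvature;
\item[(A5)] the four-dimensional contact algebras I.6, II.1 and~II.2 of~\cite{doub1},
which are transitive on~$J^1$ and whose isotropy subalgebras act irreducibly on the contact plane.
\end{itemize}

\begin{theorem}[\cite{gko,doub1}]\label{thm:Lie}
Near a generic point, a nonzero finite-dimensional real Lie algebra of vector fields on the plane is point equivalent
to an algebra from {\rm(A1)--(A4)} or from a row of Table~\ref{tab:Alg} without an asterisk.
A nonzero finite-dimensional algebra of contact vector fields is contact equivalent
to an algebra from {\rm(A1)--(A5)} or from Table~\ref{tab:Alg}.
\end{theorem}

We have only regrouped the published lists, allowing some repetitions.

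\begin{table}[!ht]\footnotesize\centering
\caption{Algebras of contact vector fields. Here $s:=t^2+p^2$ and $w:=2y-tp$.}\label{tab:Alg}
\vspace{1ex}\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|c|c|c|c|}
\hline
no. & Algebra or characteristics of its basis & dim & $\alpha$ & $\gamma(t)$ & $m$\\
\hline
a1 & $\mathfrak t_k+\langle\p_t,t\p_t,y\p_y\rangle$, \ $k\geqslant1$ & $k+3$ & $k$ & $t^k$ & $k+1$\\
a2 & $\mathfrak p_k+\langle y\p_y\rangle$, \ $k\geqslant0$ & $k+4$ & $k$ & $t^k$ & $k+2$\\
a3 & $1,\ p,\ y-tp,\ t+yp$ & 4 & 1 & 0 & 2\\
a4 & $1,\ t,\ y,\ p,\ tp,\ yp$ & 6 & 2 & $t^2$ & 4\\
a5$^*$ & $1,\ t,\ p,\ s,\ w$ & 5 & 2 & 0 & 3\\
a6$^*$ & $1,\ t,\ t^2,\ y,\ p,\ tp,\ p^2$ & 7 & 3 & $t^3$ & 5\\
\hline
b1 & $\mathfrak p_k$, \ $k\geqslant1$ & $k+3$ & $(k-1)/2$ & 0 & $k$\\
b2 & $1,\ t,\ p,\ y+tp,\ yp$ & 5 & $-1$ & 0 & 2\\
b3$^*$ & $1,\ t,\ t^2,\ p,\ tp,\ p^2$ & 6 & 0 & 0 & 3\\
b4 & $1,\ y,\ y^2,\ p,\ tp,\ t^2p$ & 6 & 1 & $t$ & 3\\
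b5 & a3 and $2ty-(t^2-y^2)p,\ t^2-y^2+2typ$ & 6 & 1 & 0 & 3\\
b6 & a4 and $t(y-tp),\ y(y-tp)$ & 8 & 2 & $t^2$ & 5\\
b7$^*$ & a5 and $ts-2pw,\ ps+2tw,\ s^2+4w^2$ & 8 & 2 & 0 & 5\\
b8$^*$ & a6 and $tw,\ pw,\ w^2$ & 10 & 3 & $t^3$ & 7\\
\hline
\end{tabular}
\end{table}

\begin{table}[!ht]\footnotesize\centering
\caption{Characteristics of distinguished elements of the algebras b1--b8.}\label{tab:Triples}
\vspace{1ex}\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|c|c|c|}
\hline
no. & Structure & $\se$ & $\sff$, up to a factor & $\sv$\\
\hline
b1 & ${\rm sl}(2,\R)\ltimes\R^k$ & $(k-1)ty-t^2p$ & $p$ & $t^{k-1}$\\
b2 & ${\rm sl}(2,\R)\ltimes\R^2$ & $yp$ & $t$ & $p$\\
b3 & ${\rm sl}(2,\R)\ltimes{\rm h}(1,\R)$ & $p^2$ & $t^2$ & $p$\\
b4 & ${\rm so}(2,2)$ & $y^2-t^2p$ & $1-p$ & $y^2+t^2p$\\
b5 & ${\rm so}(3,1)$ & $2ty-(t^2-y^2)p$ & $p$ & $t^2-y^2+2typ$\\
b6 & ${\rm sl}(3,\R)$ & $yp+2t(y-tp)$ & $2t-p$ & $y(y-tp)$\\
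b7 & ${\rm su}(2,1)$ & $ps+2tw$ & $p$ & $s^2+4w^2$\\
b8 & ${\rm sp}(4,\R)$ & $p^2+9tw$ & $3t^2-p$ & $w^2$\\
\hline
\end{tabular}
\end{table}

Each algebra in Table~\ref{tab:Alg} contains $\mathcal S_\alpha$ and $\p_t+\gamma'(t)\p_y$ with the indicated $\alpha$ and~$\gamma$.
In Table~\ref{tab:Triples}, ${\rm h}(1,\R)$ is the three-dimensional Heisenberg algebra.
In each row of that table, $\se$, $\sff$ and~$\sv$ are eigenvectors of $\mathop{\rm ad}\mathcal S_\alpha$,
and $[\se,\sff]$ is a nonzero multiple of~$\mathcal S_\alpha$.
We normalize~$\sff$ so that
\[
[\se,\sff]=\sh,\quad[\sh,\se]=2\se,\quad[\sh,\sff]=-2\sff.
\]
Moreover, $[\se,\sv]=0$, and hence the $\sh$-weight of~$\sv$ is nonnegative.
We call two points \emph{conjugate} if they are related by a composition of flows of the algebra
and of the reflection $y\mapsto-y$, the latter being allowed when it preserves the algebra.

\begin{lemma}\label{lem:Orbits}
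Let $\s$ be an algebra from Table~\ref{tab:Alg}, and let $z_0\in J^{m-1}$ be the jet of~$\gamma$ at $t=0$.
\begin{itemize}\itemsep=0ex
\item[(i)] Generic points of~$J^{m-1}$ are conjugate to~$z_0$, and $\mathcal S_\alpha$ vanishes at~$z_0$.
\item[(ii)] In the rows {\rm a1--a6}, the algebra $\s$ acts freely on~$J^m$.
\item[(iii)] In the rows {\rm b1--b8}, it acts freely on~$J^{m+1}$.
A generic point of~$J^m$ is conjugate to a point~$z_1$ over~$z_0$ where $\s$ is transitive with isotropy~$\langle\se\rangle$,
the direction~$\p_{y_m}$ is spanned by~$\sh$, and the Cartan plane is spanned by $\sh$ and $\sff+\epsilon\sv$ for some $\epsilon\ne0$.
Every $\epsilon\ne0$ occurs.
\end{itemize}
\end{lemma}

\begin{proof}
The values of $\tau$, $Q$, $DQ$, \dots, $D^{m-1}Q$ on~$\gamma$ at $t=0$ are linear coordinates of a prolonged field at~$z_0$.
In each row, the restrictions of the characteristics to~$\gamma$ span the polynomials in~$t$ of degree less than~$m$.
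The field $\p_t+\gamma'\p_y$ has $Q|_\gamma=0$ and $\tau=1$.
Hence the orbit of~$z_0$ is open.
By counting dimensions, the isotropy subalgebra at~$z_0$ is $\langle\mathcal S_\alpha\rangle$ in the rows a1--a6
and $\langle\se,\sh\rangle$ in the rows b1--b8.

In the rows b1--b3, the subalgebra $\mathfrak t_m+\langle\p_t\rangle$ is transitive on the whole of~$J^{m-1}$.
In the other rows, $\alpha$ is an integer with $0\leqslant\alpha<m$, and $\s$ contains $\mathfrak t_\alpha+\langle\p_t\rangle$.
If $\gamma=t^\alpha$, then $\s$ also contains~$y\p_y$ and is preserved by the reflection.
If $\gamma=0$, then it contains the field with characteristic $t+yp$ or~$s$, whose $y_\alpha$-component is proportional to $1+y_\alpha^2$.
In both cases, generic points of~$J^\alpha$ are conjugate to the projection of~$z_0$.
By~\eqref{eq:Prol}, the flow of~$\mathcal S_\alpha$ contracts the fiber of~$J^{m-1}$ over this projection to~$z_0$.
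The fiber therefore lies in the open orbit of~$z_0$, which proves~(i).

Claim~(ii) follows since the $y_m$-component of~$\mathcal S_\alpha$ is $(\alpha-m)y_m\not\equiv0$.

For~(iii), recall that the points of~$J^m$ over~$z_0$ are the nonvertical lines in the Cartan plane at~$z_0$,
which is the entire tangent plane if $m=1$.
One of the fields $\sff$ and~$\sv$ is proportional to $\p_t+\gamma'\p_y$, and for the other, $Q|_\gamma$ is a nonzero multiple of~$t^{m-1}$.
Hence they span this plane.
On it, $\se$ acts trivially, while $\sh$ has the distinct eigenvalues $-2$ and the weight of~$\sv$.
Thus, at $z_1=\langle\sff+\epsilon\sv\rangle$ with $\epsilon\ne0$, the field~$\se$ vanishes, and $\sh$ is vertical and nonzero.
The Cartan plane at~$z_1$ is the preimage of the line~$z_1$, so it is $\langle\sh,\sff+\epsilon\sv\rangle$.
Finally, $[\se,\sff+\epsilon\sv]=\sh$ shows that $\se$ moves the nonvertical lines in this plane.
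Hence the action on~$J^{m+1}$ is free.
\end{proof}

\section{Fine and exceptional equations}\label{sec:Fine}

We now find the equations that are invariant under the algebras b1--b8 for $n=m+1$.

\begin{proposition}\label{pro:Fine}
Up to equivalence, the equations from~$\mathcal U_n$ with $\s_\Lambda\supseteq\mathfrak p_{n-1}$ on the domain $x\ne0$ are
\begin{gather}\label{eq:Fine}
\hat Du=|x|^{2+2/n}u_{xx}+\big(\mu|x|^{2/n}+\nu y_{(n-1)/2}^2\big)u,\quad \mu,\nu\in\R,
\end{gather}
where the term with~$\nu$ is present only for odd~$n$.
\end{proposition}

\begin{proof}
By~\eqref{eq:Prol}, the $x$- and $q$-components of $\mathcal K:=\mathcal K_{n/2-1}$ are $-ntx$ and $-(n+2)tq-nx$.
For $\Lambda_0:=|x|^{-2-2/n}q^2$, this gives
\[
\mathcal K\cdot\Lambda_0=n^2D|x|^{-2/n},\quad \mathcal K\cdot|x|^{2/n}=0.
\]
The other basis elements of~$\mathfrak p_{n-1}$ annihilate both Lagrangians.
For odd~$n$, we already know that $y_{(n-1)/2}^2$ is invariant.

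The subalgebra $\mathfrak t_{n-1}+\langle\p_t,\mathcal S_{n/2-1}\rangle$ acts freely and transitively,
with $\sigma=|x|^{2/n}$ and $\varkappa\sigma=q/x\simeq0$.
By Lemma~\ref{lem:Free}, a $\mathfrak p_{n-1}$-invariant Lagrangian with $[\Lambda]=0$ is,
up to a total derivative, a linear combination of $\Lambda_0=\varkappa^2\sigma$ and~$|x|^{2/n}$.
By the Hochschild--Serre theorem, $H^2(\mathfrak p_{n-1},\R)$ is the space of ${\rm sl}(2,\R)$-invariant skew forms on~$\mathfrak t_{n-1}$.
It is zero for even~$n$ and one-dimensional for odd~$n$.
In the latter case it is spanned by the class of $y_{(n-1)/2}^2$.
Indeed, the Euler--Lagrange expression of this Lagrangian has order $n-1$,
whereas that of a nonzero combination of $\Lambda_0$ and~$|x|^{2/n}$ has order at least $2n-2$.
Finally, a scaling of~$y$ and the reflection of~$t$ make the coefficient of~$\Lambda_0$ equal to~$\frac14$.
\end{proof}

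We call the equations~\eqref{eq:Fine} \emph{fine}.
For $n=2$, the term $\mu|x|$ in the Lagrangian is a total derivative,
and the interchange of $t$ and~$y$ gives the equation $u_t+xu_y=x^2u_{xx}$ of~\cite{kova2}.
The algebra~b2 gives nothing new, since $n=3$ for it and the Legendre transformation maps it to~$\mathfrak p_2$.

For the algebras b3--b8 we use a construction of the kind familiar from Whittaker models~\cite{kost}.
Let $G$ be a local Lie group with Lie algebra~$\s$, and let $\s$ act on functions~$U$ on~$G$ by left-invariant vector fields.
The element $\mathsf C:=\sh^2+2\sh+4\sff\se$ is the Casimir operator of $\langle\se,\sh,\sff\rangle$.

\begin{proposition}\label{pro:Exc}
Let $\s$ be one of the algebras {\rm b3--b8}, and let $n=m+1$.
After the first equation is solved, each system
\begin{gather}\label{eq:Exc}
\se U=U,\quad(\mathsf C+\nu\sv+\mu)U=0,\qquad \mu,\nu\in\R,\quad \nu\ne0,
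\end{gather}
becomes an equation from~$\mathcal U_n$ with $\s_\Lambda\supseteq\s$.
Near generic points, every equation from~$\mathcal U_n$ with $\s_\Lambda\supseteq\s$ is equivalent to one of these.
\end{proposition}

\begin{proof}
We have $H^2(\s,\R)=0$. For b4--b8 this is Whitehead's lemma.
For~b3 it follows from the Hochschild--Serre theorem, since $H^2({\rm h}(1,\R),\R)$ is the standard ${\rm sl}(2,\R)$-module.
Hence, if $\s\subseteq\s_\Lambda$, then $\s$ lifts to a subalgebra of~$\gess$.
This makes $J^m\times\R_u$ a homogeneous line bundle near the point~$z_1$ from Lemma~\ref{lem:Orbits}.
Such bundles are parameterized by the number~$\chi$ by which $\se$ acts on the fiber over~$z_1$.
Their sections~$u$ correspond, via $U(g)=g^{-1}u(gz_1)$, to the functions on~$G$ with $\se U=\chi U$.

Fix any~$\chi$.
By the Poincar\'e--Birkhoff--Witt theorem, the map $P\mapsto(PU)(1)$ identifies
$\mathcal M:=\mathfrak U(\s)/\mathfrak U(\s)(\se-\chi)$ with the space of linear differential expressions in~$u$ at~$z_1$.
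The integral curve of~$\sh$ through~$z_1$ is the $x$-line.
By Lemma~\ref{lem:Orbits}(iii), the expressions of the form~\eqref{eq:Un} therefore correspond, up to a factor, to
\[
P=\sh^2+c_1(\sff+\epsilon\sv)+c_2\sh+\mu,\quad c_1\ne0.
\]
Such an expression extends to an invariant equation, namely $PU=0$, if and only if the isotropy subalgebra preserves the line spanned by it.
That equation belongs to~$\mathcal U_n$ since $\s$ consists of basic fields.
As $\mathop{\rm ad}\se$ is nilpotent on~$\s$, the condition is $[\se,P]=0$ in~$\mathcal M$.
Using $[\se,\sh^2]=4(1-\sh)\se$, we obtain
\[
[\se,P]=(c_1-4\chi)\sh+2(2-c_2)\chi\quad\text{in }\mathcal M.
\]
Thus, $c_1=4\chi\ne0$ and $c_2=2$, which means that $P=\mathsf C+4\chi\epsilon\sv+\mu$ in~$\mathcal M$.
The scalings $(t,y)\mapsto(ct,c^\alpha y)$ for b4--b8 and $(t,y)\mapsto(t,cy)$ for~b3
preserve $\s$, $\mathsf C$ and~$\langle\sv\rangle$, and they multiply~$\se$ by an arbitrary nonzero number.
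Hence we can set $\chi=1$.
\end{proof}

We call the equations~\eqref{eq:Exc} \emph{exceptional}.
The same computation in a central extension of~$\mathfrak p_{n-1}$ gives a Casimir form of the fine equations.
As a coordinate example, let $\Sigma=y_3/y_1-\frac32(y_2/y_1)^2$.
Under~b4, this function transforms in the same way as $x$ does under~$\mathfrak p_3$.
Hence $|\Sigma|^{-5/2}(D\Sigma)^2$ and $|\Sigma|^{1/2}$ are ${\rm so}(2,2)$-invariant Lagrangians.

\begin{remark}
The parameter~$\mu$ in~\eqref{eq:Exc} is an invariant of the equation, and so is~$\nu^2$ if $\s$ is semisimple.
Indeed, $\s_\Lambda=\s$ by Theorem~\ref{thm:Main} below.
An equivalence matching the base points thus induces an automorphism~$\Psi$ of~$\s$ that fixes~$\se$ and preserves $\langle\se,\sh\rangle$.
After composition with some $\exp(c\mathop{\rm ad}\se)$, it fixes $\sh$ and hence~$\sff$.
Then $\nu\Psi\sv-\tilde\nu\sv=(\tilde\mu-\mu)\se$.
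Since $\sv$ is orthogonal to~$\sff$ with respect to the Killing form and $\se$ is not, both sides vanish.
For semisimple~$\s$, the map $\Psi$ acts on the irreducible orthogonal complement of $\langle\se,\sh,\sff\rangle$
as the scalar $\tilde\nu/\nu$ and preserves the Killing form, so $\tilde\nu=\pm\nu$.
\end{remark}

\section{Group classification}\label{sec:Main}

\begin{theorem}\label{thm:Main}
Let $n\geqslant2$. Near a generic point and up to the point equivalence,
an equation from the class~$\mathcal U_n$ is of exactly one of the following types.
\begin{enumerate}\itemsep=0ex
\item
It is regular. Its Lagrangian has the form~\eqref{eq:Free} with $\s=\s_\Lambda$, and $\dim\gess\leqslant n+2$.
\item
It is a Gaussian equation~\eqref{eq:Gauss}, and $\dim\gess\in\{2n+1,2n+2,2n+4\}$.
\item
It is a fine equation~\eqref{eq:Fine}, $\s_\Lambda=\mathfrak p_{n-1}$, and $\dim\gess=n+3$.
\item
It is an exceptional equation~\eqref{eq:Exc}, and $\gess\cong\s\oplus\R$ is of dimension $n+3$, where
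\begin{gather*}
n=4\colon\ \ \s\cong{\rm sl}(2,\R)\ltimes{\rm h}(1,\R),\ {\rm so}(2,2)\text{ or }{\rm so}(3,1);\\
n=6\colon\ \ \s\cong{\rm sl}(3,\R)\text{ or }{\rm su}(2,1);\qquad
n=8\colon\ \ \s\cong{\rm sp}(4,\R).
\end{gather*}
\end{enumerate}
In the last two cases, the indicated algebras are maximal for all values of the parameters.
\end{theorem}

\begin{proof}
The description of regular equations is Lemma~\ref{lem:Free}.
Suppose that the equation is neither regular nor Gaussian.
By Theorems~\ref{thm:Groupoid} and~\ref{thm:Lie}, we can assume that $\s=\s_\Lambda$ is one of the listed algebras,
and that it consists of point fields if $n=2$.
By Proposition~\ref{pro:Gauss}, we have $k\leqslant n-1$ whenever the parameter~$k$ is present.
Note that an action that is free on some~$J^l$ is free on all higher jet spaces.

\medskip\noindent(A1).
The action on~$J^k$ is free where the Wronskian of $\eta^1,\dots,\eta^k,y$ does not vanish.
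Hence this case is impossible.

\medskip\noindent(A2).
The subalgebra $\mathfrak t_k+\langle\p_t\rangle$ acts freely on~$J^{k-1}$ and annihilates $y_k$ and~$y_{k+1}$.
The remaining basis element moves~$y_k$ unless it is~$\mathcal S_k$, and $\mathcal S_k$ moves~$y_{k+1}$.
So the action on~$J^{n-1}$ is free unless $\alpha=k=n-1$.
In that case every point is conjugate to a zero $(0,\dots,0,x)$ of~$\mathcal S_{n-1}$, contrary to Lemma~\ref{lem:Weight}.

\medskip\noindent(A3).
The action on~$J^2$ is free, so $n=2$.
A change of~$t$ preserves~$\s$ and reduces $\Lambda$ to the form~\eqref{eq:Log}.
Then $(y^2\p_y)\cdot\Lambda\simeq q-2W(t)y$, which forces $W=0$.
But now $\p_t\in\s_\Lambda$, a contradiction.

\medskip\noindent(A4), (A5).
These algebras are transitive on~$J^0$ and~$J^1$, respectively,
and their one-dimensional isotropy subalgebras move generic lines in the Cartan plane.
Hence they act freely on~$J^1$ and~$J^2$, respectively.
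Since (A5) arises only for $n\geqslant3$, both cases are impossible.

\medskip\noindent Table~\ref{tab:Alg}.
If $n\leqslant m$, then Lemmas~\ref{lem:Orbits}(i) and~\ref{lem:Weight} give $\alpha=n-\frac12$.
This happens only in the row~b1 with $k=2n$, which has been excluded.
So $n>m$, and Lemma~\ref{lem:Orbits} leaves only the rows b1--b8 with $n=m+1$.
By the results of Section~\ref{sec:Fine}, the equation is fine or exceptional.

\medskip
Conversely, a fine or an exceptional equation admits a nonsolvable algebra~$\s$ of dimension $n+2$.
If $\s_\Lambda$ were larger, then the equation would be Gaussian by what we have just proved,
and $\s_\Lambda\cong\mathfrak p_{2n}$ by Proposition~\ref{pro:Gauss}.
Since $\mathfrak t_{2n}$ is irreducible, the nonsolvable subalgebras of~$\mathfrak p_{2n}$ have dimension $3$ or $2n+3$.
Neither number equals $n+2$.
Hence $\s_\Lambda=\s$, and the equation is not Gaussian.
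The algebras in items 3 and~4 are nonisomorphic, and $\dim\s_\Lambda>n+1$ in items 2--4, so the types are disjoint.
\end{proof}

The proof also identifies the nonzero algebras to be used in item~1.
They are the algebras from Theorem~\ref{thm:Lie} of dimension at most $n+1$ with $k<n$,
except for $\mathfrak t_{n-1}+\langle\p_t,\mathcal S_{n-1}\rangle$ and, if $n=2$, the algebra~(A3).

\section{(1+2)-dimensional equations}\label{sec:12}

Let $n=2$. Adding a total derivative, we can set $b=0$. The equation and its Lagrangian become
\begin{gather}\label{eq:AV}
u_t+xu_y=Au_{xx}+Vu,\qquad \Lambda=\frac{q^2}{4A}-V+\frac{\hat DA}{2A}.
\end{gather}

\begin{table}[!ht]\footnotesize\centering
\caption{Group classification of the class $\bar{\mathcal F}$, where $d=\dim\gess$.}\label{tab:12}
\vspace{1ex}\renewcommand{\arraystretch}{1.4}\tabcolsep=4pt
\begin{tabular}{|r|l|l|l|c|}
\hline
no. & $A$ & $V$ & Basis of $\s_\Lambda$ & $d$\\
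\hline
1 & $A(t,x,y)$ & $V(t,x,y)$ & none & 1\\
2 & $A(x,y)$ & $V(x,y)$ & $\p_t$ & 2\\
3 & $F(x)$ & $W(x)+\nu y$ & $\p_t,\ \p_y$ & 3\\
4 & $F(x)/t$ & $W(x)/t$ & $\p_y,\ \mathcal S_1$ & 3\\
5 & $x^2$ & $W(t)\ln x$ & $\p_y,\ y\p_y$ & 3\\
\hline
6 & $x^2$ & $\mu\ln x$ & $\p_t,\ \p_y,\ y\p_y$ & 4\\
7 & $x^\beta$ & $\mu x^{\beta-2}$ & $\p_t,\ \p_y,\ (2-\beta)t\p_t+(3-\beta)y\p_y$ & 4\\
8 & ${\rm e}^x$ & $\mu{\rm e}^x$ & $\p_t,\ \p_y,\ t\p_y-\mathcal S_1$ & 4\\
9 & $(1+x^2)^{5/2}{\rm e}^{\beta\arctan x}$ & $\mu(1+x^2)^{1/2}{\rm e}^{\beta\arctan x}$ & $\p_t,\ \p_y,\ t\p_y-y\p_t-\beta\mathcal S_1$ & 4\\
10 & $N^{5/2}R^{-2}$ & $\mu N^{1/2}R^{-1}+\nu\Omega$ & $\p_t+Kt\mathcal S_1,\ \p_y+\varepsilon Ky\mathcal S_1,\ t\p_y-\varepsilon y\p_t$ & 4\\
11 & $1$ & $\mu y^{-2/3}+\nu x^2y^{-4/3}$ & $\p_t,\ \mathcal S_{3/2},\ \mathcal K_{3/2}$ & 4\\
\hline
12 & $x^2$ & $0$ & $\p_t,\ \p_y,\ y\p_y,\ y^2\p_y$ & 5\\
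13 & $1$ & $W(t)y^2$ & $\eta\p_y$, where $\eta''''=4W\eta$ & 5\\
14 & $1$ & $\mu x^2+\nu y^2$ & $\p_t$, $\eta\p_y$, where $\eta''''+4\mu\eta''=4\nu\eta$ & 6\\
15 & $1$ & $0$ & $\p_t,\ \mathcal S_{3/2},\ \mathcal K_{3/2},\ \p_y,\ t\p_y,\ t^2\p_y,\ t^3\p_y$ & 8\\
\hline
\end{tabular}

\vspace{1.5ex}\parbox{155mm}{%
Here $x>0$ in Cases 5--7, $y>0$ in Case~11, and $\eta=\eta(t)$. Case~10 is considered near the origin, with
\[
R=1+K(t^2+\varepsilon y^2),\quad N=1+\varepsilon x^2+\varepsilon K(y-tx)^2,\quad \Omega=y(1+Kt^2)^{-1}R^{-1/2}.
\]
The parameters are real and satisfy the following conditions.
Case~5: $W'\not\equiv0$.
Case~6: $\mu\ne0$.
Case~7: $\beta<\frac52$, $\beta\ne2$, $(\beta,\mu)\ne(0,0)$.
Case~9: $\beta>0$.
Case~10: $\varepsilon=\pm1$, $\nu\geqslant0$.
Case~11: $(\mu,\nu)\ne(0,0)$.
Case~13: $W\not\equiv0$, $(|W|^{-1/4})'''\not\equiv0$.
Case~14: $\mu^2+|\nu|=1$, $9\mu^2+25\nu\ne0$.
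The algebra~$\gess$ is obtained from~$\s_\Lambda$ by~\eqref{eq:Lift}.}
\end{table}

\begin{theorem}\label{thm:12}
Near a generic point, every equation from~$\bar{\mathcal F}$ is point equivalent to an equation~\eqref{eq:AV}
from Table~\ref{tab:12} whose algebra~$\s_\Lambda$ is exactly the listed one.
The case is uniquely determined, and all fifteen cases occur.
In Cases 5--15, the listed algebra is maximal for all admitted values of the parameters.
Different values in these cases give inequivalent equations, except that $W(t)$ can be replaced
by $W(t+c)$ in Case~5 and by $T_t^4\,W(T)$ with an increasing linear fractional function~$T(t)$ in Case~13.
\end{theorem}

\begin{proof}
In Cases 3--15, the last term of~$\Lambda$ in~\eqref{eq:AV} is a total derivative and can be ignored.
For Case~10 this follows from $\hat DN=0$.

\medskip\noindent{\bf Nonregular equations.}
By Theorem~\ref{thm:Main}, such an equation is either fine, which gives Case~12, or Gaussian.
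For the Lagrangian~\eqref{eq:Gauss}, the Wilczynski invariant of the Euler--Lagrange equation~\cite{wilc} is, up to a constant factor,
\[
\Theta\,{\rm d}t^4,\quad \Theta=W_0+\tfrac3{10}W_1''+\tfrac9{25}W_1^2.
\]
The gauge $W_1=0$ and the condition~\eqref{eq:Tau} give Cases 13 and~15, together with the equivalences in Case~13.
For constant coefficients with $\Theta\ne0$, the invariance of $\Theta\,{\rm d}t^4$ allows only affine~$T$.
These act by $(\mu,\nu)\mapsto(c^2\mu,c^4\nu)$, which gives Case~14.

\medskip\noindent{\bf Regular equations.}
We apply Lemma~\ref{lem:Free} to the algebras named after Theorem~\ref{thm:Main}.
Those of dimension at most two are equivalent to the algebras in Cases 1--5.
Cases 1 and~2 are immediate, and Case~5 is~\eqref{eq:Log}.
In Cases 3 and~4, the invariants are the functions of~$x$, we have $\varkappa\sigma=q$, and $\sigma$ equals $1$ and~$1/t$, respectively.
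The term $I_1(x)q$ is a total derivative.
A nonzero cohomology class exists only in Case~3, where $\vartheta_\omega$ is proportional to $y\,{\rm d}t$.
The three-dimensional algebras are transitive on~$J^1$, so $I_0$, $I_1$ and~$I_2$ are constants.
They fall into three groups.

(a) Let $\s=\langle\p_t,\p_y,\mathcal N\rangle$, where $\mathcal N$ is a linear vector field whose matrix is nonscalar and has nonzero trace.
The real Jordan forms of this matrix, taken up to a factor, give the algebras of Cases 6--9.
Let $\xi(x)$ be the $x$-component of~$\mathcal N$.
We can take $\varkappa\sigma=q/\xi\simeq0$, where $(\xi,\sigma)$ is
\[
(x,1),\quad(x,x^{\beta-2}),\quad(1,{\rm e}^x),\quad\big(1+x^2,(1+x^2)^{1/2}{\rm e}^{\beta\arctan x}\big),
\]
respectively. Hence $A$ is proportional to $\xi^2\sigma$, and a scaling $(t,y)\mapsto(ct,cy)$ normalizes the factor.
The dimension of $H^2(\s,\R)$ is the corank of the matrix.
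It is nonzero only in Case~6, where $\vartheta_\omega$ is proportional to $\ln x\,{\rm d}t$ and $\sigma\simeq0$.

(b) Let $\s$ be the Killing algebra of a metric of constant curvature~$K$.
For $K=0$, this covers the remaining algebras $\langle\p_t,\p_y,\mathcal N\rangle$, those with traceless~$\mathcal N$.
Choose the sign of the metric so that the directions under consideration have positive square.
We can take $\sigma\,{\rm d}t$ to be the arc length element and $\varkappa$ to be the geodesic curvature.
Let $\vartheta$ be a primitive of the area form.
If $K=0$, then $\varkappa\sigma\simeq0$, and the area form spans $H^2(\s,\R)$.
If $K\ne0$, then $H^2(\s,\R)=0$, and $\varkappa\sigma\simeq\pm K\vartheta(D)$ by the Gauss--Bonnet formula.
In both cases,
\[
\Lambda\simeq(I_2\varkappa^2-\mu)\sigma-\nu\vartheta(D).
\]
By rescaling the metric and choosing the sign of~$\sigma$, we set $I_2=\frac14$.
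In Beltrami coordinates, where the geodesics are straight lines, we have
$\sigma=N^{1/2}/R$, $\varkappa=q(R/N)^{3/2}$, and the area form is $\pm R^{-3/2}{\rm d}y\wedge{\rm d}t=\pm{\rm d}(\Omega\,{\rm d}t)$.
Here $\varepsilon$ is the sign of the determinant of the metric.
The reflection of~$y$ changes the sign of~$\nu$, and we obtain Case~10.

(c) Let $\s=\mathfrak f_{3/2}$.
Then $H^2(\s,\R)=0$, so the invariant Lagrangians form a space of dimension at most three modulo total derivatives.
By~\eqref{eq:Prol}, it contains $q^2$, $y^{-2/3}$ and $x^2y^{-4/3}$, which are independent.
A scaling of~$y$ and the reflection of~$t$ lead to Case~11.

\medskip\noindent{\bf Maximality.}
Let $Y$ denote the $y$-component of a basic transformation.
If $A=x^2$ and $\tilde A=\tilde x^2$, then \eqref{eq:A} reads $\delta^2x^2=(T_t+xT_y)^3(Y_t+xY_y)^2$.
Thus, $T=t+c$ and $Y=Y(y)$, as in~\cite{kova2}.
Up to a total derivative, the pullback of the Lagrangian~\eqref{eq:Log} is
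\[
\frac{q^2}{4x^2}-\frac12\{Y,y\}x^2-\tilde W(t+c)\ln|xY_y|,
\]
where $\{Y,y\}$ is the Schwarzian derivative.
It is equivalent to~\eqref{eq:Log} if and only if $\{Y,y\}=0$, $\tilde W(t+c)=W(t)$ and $WY_{yy}=0$.
This settles both maximality and equivalence in Cases 5, 6 and~12.

In Cases 7--11, a larger algebra would make the equation nonregular.
By~\eqref{eq:A}, the coefficient~$A$ would then be $\delta^{-2}(T_t+xT_y)^5$ or $\delta^{-2}(T_t+xT_y)^3(Y_t+xY_y)^2$.
In these cases this is possible only for $A=1$, and the equation is then Gaussian.
By~\eqref{eq:LinTrans}, its Euler--Lagrange equation is linear, which happens only for the excluded value $V=0$.

To see that Cases 1--4 occur, note that by~\eqref{eq:A} a polynomial~$A$ of degree four in~$x$ transforms as a binary quintic.
If its roots are distinct, then a symmetry preserves the five direction fields given by these roots and by $x=\infty$,
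and it preserves their cross-ratios.
Hence $\s_\Lambda=0$ for $A=x(x-1)(x-t)(x-y)$, and $\s_\Lambda\subseteq\langle\p_t\rangle$ for $A=x(x^2-1)(x-y)$.
For $F=x(x^2-1)(x-2)$ in Cases 3 and~4, we get $\s_\Lambda\subseteq\langle\p_t,\p_y,\mathcal S_1\rangle$,
and the inclusion is strict by Lemma~\ref{lem:Weight}.

\medskip\noindent{\bf Inequivalence.}
An equivalence maps one algebra~$\s_\Lambda$ onto the other.
Cases 3--5 are distinguished by commutativity and by transitivity on the plane, and Cases 12 and~13 by solvability.
The algebras in~(a) are not unimodular, unlike those in (b) and~(c).
The isotropy on the plane is semisimple in~(b) and nilpotent in~(c).

Within~(a), an equivalence preserves the nilradical $\langle\p_t,\p_y\rangle$ and is therefore affine.
Its linear part conjugates $\mathcal N$ to a multiple of~$\tilde{\mathcal N}$.
Hence $\tilde{\mathcal N}=\mathcal N$, and the multiple is one since the trace is nonzero.
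The linear part thus commutes with~$\mathcal N$, and in Cases 6 and~7 it preserves the sign of~$x$.
It is therefore the product of a scalar and an element of the flow of~$\mathcal N$.
By~\eqref{eq:A} the scalar is one, so the transformation is a symmetry and $\tilde\mu=\mu$.

Within~(b), the algebra determines the metric up to a factor, and the condition $I_2=\frac14$ fixes~$\sigma$.
An equivalence therefore preserves $\varepsilon$, $K$, $\sigma$ and, up to sign, the area form.
The Lagrangians $\sigma$ and~$\vartheta(D)$ are independent modulo total derivatives, so $\mu$ and~$|\nu|$ are preserved as well.

Within~(c), an equivalence has the form~\eqref{eq:LinTrans} and preserves~$\mathfrak f_{3/2}$.
Hence $T$ is linear fractional and $\eta=0$.
On the domain $y>0$, such a transformation is a symmetry.
\end{proof}

\begin{corollary}
The dimensions of the essential Lie invariance algebras of equations from~$\bar{\mathcal F}$ near generic points
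are exactly $1$, $2$, $3$, $4$, $5$, $6$ and~$8$.
Up to the point equivalence, $u_t+xu_y=u_{xx}$ is the only equation with an eight-dimensional algebra,
and $u_t+xu_y=x^2u_{xx}$ is the only one with a nonsolvable five-dimensional algebra.
All other nonsolvable algebras are four-dimensional and occur in Case~10 with $K\ne0$ and in Case~11.
\end{corollary}

\section{Conclusion}\label{sec:Conclusion}

Theorem~\ref{thm:Groupoid} turns the point equivalence of Kolmogorov equations
into the divergence equivalence of one-dimensional variational problems.
It has given a counterpart of Lie's classification for the whole class~$\bar{\mathcal F}$,
including proofs of the two characterizations stated in~\cite{kova1,kova2}.
The equations with power diffusivity from~\cite{kova3} appear in Table~\ref{tab:12} as Cases 12 and~15,
Case~7 with $\mu=0$, and Case~10 with $\varepsilon=-1$ and $K=\mu=\nu=0$.
The Lagrangians of Case~10 are those of elastic curves on surfaces of constant curvature.

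In every dimension, Theorem~\ref{thm:Main} lists all nonregular equations together with their maximal algebras,
in particular all equations with $\dim\gess>n+2$.
For regular equations with $n\geqslant3$ we have given the normal form~\eqref{eq:Free} for each algebra.
We have not determined which values of its parameters give a larger algebra or equivalent equations.
We have not considered singular points or nonanalytic coefficients either.

The correspondence also makes the invariant theory of Lagrangians~\cite{doub2,fels} available for Kolmogorov equations.
For example, it is proved in~\cite{doub2} that a Lagrangian of order $n\geqslant3$ is equivalent to a constant multiple of~$y_n^2$
if and only if the generalized Wilczynski invariants of its Euler--Lagrange equation vanish.
By Theorem~\ref{thm:Groupoid}, this is a test, requiring only differentiation,
for the reducibility of~\eqref{eq:Un} to $\hat Du=u_{xx}$.

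It would be natural to study the generalized symmetries of the equations \eqref{eq:Fine} and~\eqref{eq:Exc},
and to ask whether they are generated by Lie-symmetry operators, as conjectured for $n=2$ in~\cite{kova2}.
The form~\eqref{eq:Exc} also suggests constructing fundamental solutions by harmonic analysis on the corresponding groups.

\end{document}
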